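\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{Im}}

\title{The classification of factorization structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14N20, 15A69, 52B11}
\keywords{factorization structure, factorization curve, Segre-Veronese factorization structure, rational normal curve, compatible polytope}

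\begin{document}

\begin{abstract}
Factorization structures underlie separable toric K\"ahler metrics and generalise the framework of cyclic polytopes. P\'u\v{c}ek proved that a factorization structure with decomposable curves is of Segre-Veronese type, asked whether all factorization curves are decomposable, and asked for a classification of the Segre-Veronese structures. This article settles both problems, over the real and the complex numbers and in every dimension. All factorization curves are decomposable, and the defining tensors of a factorization structure are the maximal minors of a matrix with separated variables. Isomorphism classes correspond to projective classes of configurations of rational normal curves of total degree $m$ in $\PP^m$ in which curves of total degree $e$ always span at least a $\PP^e$. The defining tensors of structures with $k$ distinct curves of given degrees form a smooth projective rational variety of dimension $m(k-1)$. As an application, every $m$-dimensional polytope with at most $2m$ facets is compatible with a Segre factorization structure, and this bound is optimal for $m\geq3$.
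\end{abstract}

\maketitle

This paper classifies factorization structures. They were introduced by Apostolov, Calderbank and Gauduchon \cite{ACG}, who classified them in dimension 2 and used them to study extremal toric 4-orbifolds. Their general theory is due to P\'u\v{c}ek \cite{P1}. It has since been applied to polytopes \cite{BP} and to extremal K\"ahler metrics in all dimensions \cite{P2}.

A \emph{factorization structure} of dimension $m$ can be viewed as an $(m+1)$-dimensional space $\h$ of polynomials in $y_1,\ldots,y_m$, of degree at most one in each variable, which for each $j$ and generic $t$ contains a unique line of polynomials divisible by $y_j-t$. As $t$ varies, this line traces the \emph{factorization curve} $\psi_j$ in $\PP(\h)$. The basic example is the space of symmetric polynomials, where every $\psi_j$ is the rational normal curve $t\mapsto\prod_i(y_i-t)$. Here a curve of degree $m$ occurs $m$ times. In general, a factorization curve is called \emph{decomposable} if it occurs as many times as its degree.

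All previously known examples are of \emph{Segre-Veronese} type. This means that the variables split into groups of sizes $d_1,\ldots,d_k$ and that, up to isomorphism,
\[
\h=S_1\gamma_1+\cdots+S_k\gamma_k,
\]
where $S_j$ consists of the symmetric polynomials in the $j$th group and the \emph{defining tensor} $\gamma_j$ depends only on the other groups. The main theorem of \cite[\S2.6]{P1} states that a factorization structure is of this type if all its curves are decomposable. Two problems are left open in \cite[\S2]{P1}.
\begin{enumerate}
\item[(i)] Can the decomposability hypothesis be dropped? This is Question 1 there.
\item[(ii)] Which tensors $\gamma_j$ give $\dim\h=m+1$, and how are the resulting structures classified?
\end{enumerate}
For (ii), the cases treated in \cite{P1} are $k\leq2$ and that of decomposable tensors $\gamma_j$, which gives iterated products of Veronese structures. The later paper \cite{P2} still presents the Segre-Veronese structures as the known examples, and the determination of their tensors as a difficult problem.

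We solve both problems. Theorem \ref{thm:dec} shows that \emph{every factorization curve is decomposable, and so every factorization structure is of Segre-Veronese type}. The proof needs the inequality $2\neq0$, and Example \ref{ex:char2} shows that the statement is false in characteristic two. Theorem \ref{thm:minors} shows that the defining tensors are exactly the non-zero maximal minors of a $(k-1)\times k$ matrix whose $j$th column has entries in $S_j$. Theorem \ref{thm:curves} gives the classification in geometric form: \emph{a factorization structure is determined by its curves, and rational normal curves $C_1,\ldots,C_k\subset\PP^m$ with $\sum\deg C_j=m$ are the curves of a factorization structure if and only if}
\[
\dim\operatorname{span}\bigcup_{j\in I}C_j\ \geq\ \sum_{j\in I}\deg C_j
\qquad\text{for all non-empty }I\subset\{1,\ldots,k\},
\]
where the span is projective.

We then describe the moduli. For fixed $d_1,\ldots,d_k$ the defining tensors form a smooth projective variety, covered by explicit affine spaces of dimension $m(k-1)$ (Theorem \ref{thm:moduli}). Corollary \ref{cor:finite} lists the partitions with finitely many isomorphism classes; in dimension 3 there are seven complex and eight real classes in total. For $m\geq3$, the irreducible components of the variety of all complex factorization structures correspond to the set partitions of $\{1,\ldots,m\}$ (Theorem \ref{thm:components}). Finally, Theorem \ref{thm:polytopes} extends to all dimensions the fact, explained in \cite[\S3.1]{P1}, that every quadrilateral is compatible with a Segre structure.

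Several of the ideas have older sources. Differentiating a linear relation between points of curves is the classical approach to the trisecant lemma. Theorem \ref{thm:minors} is modelled on the Hilbert--Burch theorem \cite[Theorem 20.15]{E}, and matrices with separated variables in their columns are familiar as St\"ackel matrices. The inequalities above are a linear version of Postnikov's dragon marriage condition \cite[\S5]{Po}, and we handle them with Rado's theorem \cite{R}. Determinantal tensors attached to tuples of linear projections are known in computer vision as Grassmann tensors, and the recovery of generic projections from them is studied in \cite{HS,IMU}. For $m=3$, Segre structures give trilinear birational maps, and all such maps were classified over $\C$ in \cite{BGS}.

\tableofcontents

\section{Factorization structures}\label{s1}

This section recalls the definitions of \cite{P1} and translates them into statements about polynomials. The few facts from \cite{P1} that we need have short proofs in this language, which we include.

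Throughout, $\F$ is $\R$ or $\C$, $m\geq2$, and $V_1,\ldots,V_m$ are 2-dimensional vector spaces over $\F$. We put $V^*=V_1^*\otimes\cdots\otimes V_m^*$ and call its factors \emph{slots}. For $\ell\in\PP(V_j)$ with annihilator $\ell^0\subset V_j^*$, let
\[
\Sigma^0_{j,\ell}=V_1^*\otimes\cdots\otimes V_{j-1}^*\otimes\ell^0\otimes V_{j+1}^*\otimes\cdots\otimes V_m^*.
\]
Note that $\Sigma^0_{j,\ell}\cap\Sigma^0_{j,\ell'}=0$ for $\ell\neq\ell'$. \emph{Generic} refers to the Zariski topology.

\subsection{Definitions}

\begin{defn}[\cite{P1}]
A \emph{factorization structure} of dimension $m$ is an injective linear map $\varphi:\h\to V^*$, with $\dim\h=m+1$, such that
\begin{equation}\label{eq:def}
\dim\big(\varphi(\h)\cap\Sigma^0_{j,\ell}\big)=1
\end{equation}
for each $j$ and generic $\ell\in\PP(V_j)$. If \eqref{eq:def} is only required with $\geq$ in place of $=$, the structure is called \emph{weak}. An \emph{isomorphism} from $\varphi$ to $\varphi'$ consists of a linear isomorphism $\Phi:\h\to\h'$, a permutation of the slots and linear isomorphisms in the individual slots, which together intertwine $\varphi$ and $\varphi'$.

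The \emph{factorization curve} $\psi_j:\PP(V_j)\to\PP(\h)$ is the regular map given for generic $\ell$ by the line in \eqref{eq:def}. Two curves are \emph{equivalent}, $\psi_i\sim\psi_j$, if their images are equal. The curve $\psi_j$ is \emph{decomposable} if exactly $\deg\psi_j$ indices $i$ satisfy $\psi_i\sim\psi_j$.
\end{defn}

We usually identify $\h$ with $\varphi(\h)$. We also fix bases of the $V_j$ and identify $h\in V^*$ with the polynomial $\langle h,(1,y_1)\otimes\cdots\otimes(1,y_m)\rangle$. Then $V^*$ is the space of polynomials of degree at most one in each $y_j$. For $\ell=[1:t]$, the space $\Sigma^0_{j,\ell}$ consists of those divisible by $y_j-t$. We write $\partial_j=\partial/\partial y_j$.

\subsection{Factorization curves}

Let $\h$ be a weak factorization structure. The map $h\mapsto h|_{y_j=t}$ on $\h$ has a matrix with entries in $\F[t]$. Its minors of order $m+1$ vanish for infinitely many $t$, hence identically. So there is a non-zero $\Psi_j(t)\in\h\otimes\F[t]$ which vanishes for $y_j=t$, and we choose it with coprime coordinates. It has the form
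\begin{equation}\label{eq:P}
\Psi_j(t)=(y_j-t)\cdot P_j|_{y_j=t}
\end{equation}
for a unique non-zero $P_j\in\F[y_1,\ldots,y_m]$. Two properties of $P_j$ will be used repeatedly:
\begin{equation}\label{eq:props}
\deg_{y_i}P_j\leq1\ \text{ for }i\neq j,
\qquad
P_j\text{ has no non-constant factor in }\F[y_j].
\end{equation}
The second one expresses the coprimality.

The next lemma rests on the orthogonality behind the generalised Vandermonde identities of \cite[\S3.3]{P1}.

\begin{lemma}\label{lem:basis}
Let $\K\supset\F$ be a field and $x\in\K^m$. Suppose that $P_j(x)\neq0$ for all $j$ and that some element of $\h$ does not vanish at $x$. Then $\Psi_1(x_1),\ldots,\Psi_m(x_m)$ is a basis of
$\h_x=\{h\in\h\otimes\K: h(x)=0\}$,
and every element of $\h\otimes\K$ divisible by $y_j-x_j$ is a multiple of $\Psi_j(x_j)$.
\end{lemma}
\begin{proof}
The space $\h_x$ has dimension $m$ and contains $\Psi_j(x_j)$. By \eqref{eq:P}, the gradient of $\Psi_j(x_j)$ at $x$ is $P_j(x)e_j$, where $e_j$ is the $j$th standard basis vector. Hence these $m$ elements form a basis, and taking the gradient at $x$ is injective on $\h_x$. A polynomial divisible by $y_j-x_j$ vanishes at $x$ and has gradient proportional to $e_j$, which gives the last claim.
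\end{proof}

The hypotheses of the lemma hold for generic $x\in\F^m$. We recover the theorem of \cite[\S2.5]{P1} that \emph{every weak factorization structure is a factorization structure}. We also find
\[
\psi_j([1:t])=\langle\Psi_j(t)\rangle,\qquad \deg\psi_j=\deg_t\Psi_j=1+\deg_{y_j}P_j .
\]
The point $\psi_j([0:1])$ is spanned by the leading coefficient of $\Psi_j$, which does not involve $y_j$. Thus $\psi_j(\ell)\subset\Sigma^0_{j,\ell}$ for every $\ell$, and in particular $\psi_j$ is injective.

\subsection{Segre-Veronese factorization structures}

Fix a partition $d=(d_1,\ldots,d_k)$ of $m$ and 2-dimensional spaces $W_1,\ldots,W_k$, and let $V^*=\bigotimes_j(W_j^*)^{\otimes d_j}$. The variables now come in groups $\mathbf y_j=(y_{j1},\ldots,y_{jd_j})$. The space of symmetric tensors $S_j=S^{d_j}W_j^*$ is spanned by $1$ and the elementary symmetric polynomials in $\mathbf y_j$. Equivalently, it is spanned by the polynomials $\prod_a(y_{ja}-t)$, $t\in\F$. We set
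\[
\mathcal S=\bigoplus_{j=1}^kS_j,\qquad
\mathcal S_I=\bigoplus_{j\in I}S_j,\qquad
E_j=\bigotimes_{i\neq j}(W_i^*)^{\otimes d_i},
\]
so that $\dim\mathcal S=m+k$ and $E_j$ consists of the elements of $V^*$ not involving $\mathbf y_j$. A tuple $\gamma=(\gamma_1,\ldots,\gamma_k)$ of non-zero tensors $\gamma_j\in E_j$ gives a linear map
\[
\Theta_\gamma:\mathcal S\to V^*,\qquad (u_1,\ldots,u_k)\mapsto u_1\gamma_1+\cdots+u_k\gamma_k .
\]
We denote its image by $\h_\gamma$ and its kernel by $K_\gamma$.

\begin{defn}
We call $\gamma$ \emph{admissible} if $\dim\h_\gamma=m+1$, that is, if $\dim K_\gamma=k-1$. In this case $\h_\gamma$ is the \emph{standard Segre-Veronese factorization structure} of \cite{P1} with defining tensors $\Gamma_j=\langle\gamma_j\rangle$. A structure isomorphic to it is of \emph{Segre-Veronese type}. The cases $d=(1,\ldots,1)$ and $d=(m)$ are called \emph{Segre} and \emph{Veronese}.
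\end{defn}

For admissible $\gamma$, the elements
\begin{equation}\label{eq:SVcurve}
\gamma_j\prod_{a=1}^{d_j}(y_{ja}-t)\in\h_\gamma
\end{equation}
show that $\h_\gamma$ is a weak factorization structure, hence a factorization structure. The curve in each slot of the $j$th group is given by \eqref{eq:SVcurve}. It has degree $d_j$ and spans $S_j\gamma_j$.

\begin{lemma}\label{lem:syz}
Let $\gamma_j\in E_j$ be non-zero, and let $p\in\F^m$ satisfy $\gamma_j(p)\neq0$ for all $j$. Then evaluation at $p$ maps $K_\gamma$ injectively into the hyperplane $\{z\in\F^k:\sum_j\gamma_j(p)z_j=0\}$. Consequently,
\begin{equation}\label{eq:Kbound}
\dim(K_\gamma\cap\mathcal S_I)\leq|I|-1
\end{equation}
for all non-empty $I\subset\{1,\ldots,k\}$, and $\dim\h_\gamma\geq m+1$.
\end{lemma}
\begin{proof}
The image clearly lies in the hyperplane. Suppose that $\sum_iu_i\gamma_i=0$ and $u_i(p)=0$ for all $i$. Substitute the coordinates of $p$ for all variables outside the $j$th group. The terms with $i\neq j$ vanish, and what remains is $u_j\gamma_j(p)=0$. Hence $u_j=0$ for each $j$, which proves injectivity. The hyperplane meets $\F^I$ in dimension $|I|-1$, which gives \eqref{eq:Kbound}. The last claim is the case $I=\{1,\ldots,k\}$.
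\end{proof}

\section{Structure theory}\label{s2}

We first answer question (i) by factoring the polynomials $P_j$. We then answer question (ii), in terms of tensors and in terms of curves, and deduce the description of the moduli.

\subsection{Decomposability}

The following proposition is the main step.

\begin{proposition}\label{prop:factor}
Let $\h$ be a factorization structure, and let $G\in\F[y_1,\ldots,y_m]$ be an irreducible factor of $P_j$ which involves $y_j$. Then $G$ involves exactly one further variable $y_i$, and
\[
G=\alpha(y_j)\,y_i+\beta(y_j)
\]
with $\alpha,\beta$ linearly independent of degree at most one. Moreover, $\psi_j=\psi_i\circ g$ for the projective transformation $g=-\beta/\alpha$.
\end{proposition}
\begin{proof}
We may take $j=1$. Let $A$ be the set of indices of the variables occurring in $G$. Then $1\in A$, and $|A|\geq2$ by \eqref{eq:props}. Let $\K$ be the fraction field of $\F[y_1,\ldots,y_m]/(G)$, and let $x_i\in\K$ be the class of $y_i$. A polynomial over $\F$ vanishes at $x$ if and only if it is divisible by $G$. In particular,
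\begin{equation}\label{eq:generic}
f(x)\neq0\quad\text{if $f\neq0$ and $f$ does not involve $y_r$ for some $r\in A$.}
\end{equation}

\emph{Step 1: a linear relation.} Let $s$ be an indeterminate and $x'=(s,x_2,\ldots,x_m)\in\K(s)^m$. Applying \eqref{eq:generic} to the coefficients of powers of $y_1$ shows that no non-zero polynomial over $\F$ vanishes at $x'$. So Lemma \ref{lem:basis} applies at $x'$. The value of $\Psi_1(x_1)$ at $x'$ is $(s-x_1)P_1(x)=0$, and therefore
\[
\Psi_1(x_1)=b_1\Psi_1(s)+\sum_{i\geq2}b_i\Psi_i(x_i),\qquad b_i\in\K(s).
\]
Applying $\partial_1$ and evaluating at $x'$ gives $P_1(x)=b_1P_1(x')$, so $b_1=0$. The remaining vectors are all defined over $\K$. Hence there is a relation
\begin{equation}\label{eq:rel}
\sum_{i=1}^ma_i\Psi_i(x_i)=0,\qquad a_i\in\K,\quad a_1=1.
\end{equation}

\emph{Step 2: its derivatives.} The relation \eqref{eq:rel} is an identity between polynomials in $y$. Apply $\partial_i$, respectively $\partial_i\partial_r$ with $i\neq r$, and evaluate at $x$. By \eqref{eq:P} we obtain
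\begin{equation}\label{eq:derivs}
a_iP_i(x)=0,\qquad a_i(\partial_rP_i)(x)+a_r(\partial_iP_r)(x)=0.
\end{equation}
Suppose that $a_i\neq0$. The first equation gives $P_i=GR_i$ for a polynomial $R_i$. Choose $r\in A\setminus\{i\}$. Since $\deg_{y_r}P_i\leq1$, the factor $R_i$ does not involve $y_r$, and $R_i(x)\neq0$ by \eqref{eq:generic}.

Put $c_i=a_iR_i(x)$ if $a_i\neq0$, and $c_i=0$ otherwise. Thus $c_i\neq0$ exactly when $a_i\neq0$. With $g_i=(\partial_iG)(x)$, the second equation in \eqref{eq:derivs} becomes
\begin{equation}\label{eq:anti}
c_ig_r+c_rg_i=0\qquad\text{for all }i\neq r.
\end{equation}

\emph{Step 3: $G$ has two variables.} Let $i\in A\setminus\{1\}$. Then $G$ has degree one in $y_i$, so $\partial_iG$ is non-zero and does not involve $y_i$. Hence $g_i\neq0$ by \eqref{eq:generic}. As $c_1\neq0$, equation \eqref{eq:anti} with $r=1$ gives $c_i\neq0$ and $g_1\neq0$. For $i\notin A$ we have $g_i=0$, and the same equation now gives $c_i=0$.

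It follows that $a_i\neq0$ exactly for $i\in A$. The ratios $c_i/g_i$, $i\in A$, are non-zero, and by \eqref{eq:anti} any two of them add up to zero. Since $2\neq0$, there cannot be three such ratios. Thus $A=\{1,i\}$ for some $i$.

\emph{Step 4: the curves agree.} The polynomial $G$ divides both $P_1$ and $P_i$, so by \eqref{eq:props} it has degree one in each of $y_1,y_i$. Write $G=\alpha(y_1)y_i+\beta(y_1)$. If $\alpha$ and $\beta$ were linearly dependent, $G$ would be reducible. So $g=-\beta/\alpha$ is a projective transformation defined over $\F$, and $x_i=g(x_1)$. Relation \eqref{eq:rel} now says that $\Psi_1(x_1)$ and $\Psi_i(g(x_1))$ are proportional. Since $x_1$ is transcendental over $\F$, the regular maps $\psi_1$ and $\psi_i\circ g$ agree generically, and hence everywhere.
\end{proof}

\begin{thm}\label{thm:dec}
Every factorization curve of a real or complex factorization structure is decomposable, and every such structure is of Segre-Veronese type.
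\end{thm}
\begin{proof}
Fix $j$. By Proposition \ref{prop:factor},
\[
P_j=\gamma\prod_{i\in B}G_i(y_j,y_i),
\]
where $\gamma$ does not involve $y_j$, each $G_i$ is as in that proposition, and $\psi_i\sim\psi_j$ for $i\in B$. Because $\deg_{y_i}P_j\leq1$, each index $i$ belongs to only one factor, and $\gamma$ involves no $y_i$ with $i\in B$. Hence $\deg\psi_j=1+|B|$ and
\begin{equation}\label{eq:shape}
\Psi_j(t)=\gamma\,(y_j-t)\prod_{i\in B}G_i(t,y_i).
\end{equation}
Let $r\notin B\cup\{j\}$. A point of $\im\psi_j$ lies in $\Sigma^0_{r,\ell}$ only if $\gamma$ does, and this happens for at most one $\ell$. Since $\psi_r(\ell)\subset\Sigma^0_{r,\ell}$ for all $\ell$, we have $\psi_r\not\sim\psi_j$. The equivalence class of $\psi_j$ is therefore indexed by $B\cup\{j\}$, and $\psi_j$ is decomposable.

The second claim now follows from the main theorem of \cite{P1}; here is a direct argument. Choose one index $j$ in each equivalence class. For each other index $i$ in its class, write $G_i(t,y_i)=f_0-tf_1$ with $f_0,f_1\in V_i^*$. These form a basis, as $\alpha$ and $\beta$ are independent. Apply in the $i$th slot the isomorphism $f_0\mapsto y_i$, $f_1\mapsto1$, and permute the slots so that the classes become the groups. Then \eqref{eq:shape} takes the form \eqref{eq:SVcurve}. So $\h\supset\h_\gamma$ for some tuple of non-zero tensors $\gamma_j\in E_j$. Lemma \ref{lem:syz} gives $\dim\h_\gamma\geq m+1$, and hence $\h=\h_\gamma$.
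\end{proof}

In particular, the equivalence classes of curves of a standard structure are precisely its groups of slots. The unordered partition $d$ is the list of degrees of the distinct curves, and so it is an invariant.

So far we have used only that $\F$ is infinite and, in Step 3, that $2\neq0$. The latter assumption is necessary.

\begin{example}\label{ex:char2}
Let $\F$ be an infinite field of characteristic two. Put $e=y_1+y_2+y_3$ and $q_i=y_i(e+y_i)$, so that $q_1=y_1(y_2+y_3)$, and so on. Since $q_1+q_2+q_3=0$, the space $\h=\langle1,e,q_1,q_2,q_3\rangle$ has dimension four. It contains
\[
(y_i+t)(e+y_i+t)=q_i+te+t^2
\]
for all $i$ and $t$, so it is a factorization structure of dimension 3. Its curves are conics spanning the three distinct subspaces $\langle1,e,q_i\rangle$. None of them is decomposable.
\end{example}

\subsection{Defining tensors}

From now on $\F$ is again $\R$ or $\C$. A \emph{St\"ackel matrix} of type $d$ is a $(k-1)\times k$ matrix $M$ whose $j$th column has entries in $S_j$. Its rows are elements of $\mathcal S$. Let $M_{\hat\jmath}$ be obtained by deleting the $j$th column, and put
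\[
\delta_j(M)=(-1)^{j-1}\det M_{\hat\jmath}\ \in\ \bigotimes_{i\neq j}S_i\ \subset\ E_j .
\]
For $k=1$ the empty determinant is $1$.

\begin{thm}\label{thm:minors}
A tuple of non-zero tensors $\gamma_j\in E_j$ is admissible if and only if $\gamma=c\,\delta(M)$ for a St\"ackel matrix $M$ and a non-zero constant $c$. The possible matrices $M$ are exactly those whose rows form a basis of $K_\gamma$, and
\begin{equation}\label{eq:det}
\h_\gamma=\left\{\det\begin{pmatrix}u\\M\end{pmatrix}: u\in\mathcal S\right\}.
\end{equation}
In particular, $K_\gamma$ determines an admissible $\gamma$ up to a common scalar.
\end{thm}
\begin{proof}
Let $\gamma=c\,\delta(M)$. Expansion along the first row gives $\Theta_\gamma(u)=c\det\binom{u}{M}$. This proves \eqref{eq:det} and shows that the rows of $M$ lie in $K_\gamma$. They are linearly independent, because the minors are non-zero. By Lemma \ref{lem:syz}, $\dim K_\gamma\leq k-1$. So the rows form a basis, and $\gamma$ is admissible.

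Conversely, let $\gamma$ be admissible and let the rows of $M$ be any basis of $K_\gamma$. For $p$ as in Lemma \ref{lem:syz}, the matrix $M(p)$ has rank $k-1$. Hence, over the field of rational functions in $y$, the kernel of $M$ is spanned by $\delta(M)\neq0$. Since $M\gamma=0$, we have $\delta(M)=f\gamma$ for a non-zero rational function $f$. For each $j$, the expression $f=\delta_j(M)/\gamma_j$ shows that $f$ does not depend on $\mathbf y_j$. Therefore $f$ is constant.
\end{proof}

The theorem also recovers the fact from \cite[\S2.6]{P1} that defining tensors are symmetric in each group of variables.

\begin{example}\label{ex:matrices}
For $k=2$ the matrix is a single row, so the admissible tuples are all pairs of non-zero $\gamma_1\in S_2$ and $\gamma_2\in S_1$, as in \cite[\S1.2]{P1}. For $d=(1,1,1)$, the matrix
\[
\begin{pmatrix}1&1&1\\y_1&y_2&y_3\end{pmatrix}
\]
gives $\gamma=(y_3-y_2,\,y_1-y_3,\,y_2-y_1)$. This is the structure with indecomposable defining tensors found in \cite[\S1.3]{P1}.
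\end{example}

\subsection{Configurations of curves}

By a \emph{rational normal curve} of degree $e\geq1$ in $\PP(\h)$ we mean the image of $\ell\mapsto\iota\big((\ell^0)^{\otimes e}\big)$, where $\dim W=2$ and $\iota:S^eW^*\to\h$ is linear and injective. By Theorem \ref{thm:dec}, the distinct curves of a factorization structure are rational normal curves whose degrees add up to $m$.

We use Rado's theorem \cite{R} in the following form. Given finitely many subspaces $F_i$ of a vector space, there exist linearly independent vectors $f_i\in F_i$ if and only if $\dim\sum_{i\in J}F_i\geq|J|$ for every set of indices $J$.

\begin{thm}\label{thm:curves}
Let $\h$ be a real or complex vector space of dimension $m+1$.
\begin{enumerate}
\item[(i)] Let $C_1,\ldots,C_k\subset\PP(\h)$ be rational normal curves of degrees $d_j$ with $\sum_j d_j=m$, and let $U_j\subset\h$ be their linear spans. They are the distinct curves of a factorization structure on $\h$ if and only if
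\begin{equation}\label{eq:dragon}
\dim\sum_{j\in I}U_j\ \geq\ 1+\sum_{j\in I}d_j\qquad\text{for all non-empty }I\subset\{1,\ldots,k\}.
\end{equation}
\item[(ii)] Given factorization structures on $\h$ and $\h'$, a linear isomorphism $\Phi:\h\to\h'$ is part of an isomorphism between them if and only if it maps the set of curves of the first onto the set of curves of the second.
\end{enumerate}
Thus isomorphism classes of factorization structures of dimension $m$ correspond bijectively to projective equivalence classes of the unordered configurations in $\PP^m$ which satisfy \eqref{eq:dragon}.
\end{thm}
\begin{proof}
(i) Consider a factorization structure. By Theorem \ref{thm:dec} we may assume that it is $\h_\gamma$. Then $\sum_{j\in I}U_j=\Theta_\gamma(\mathcal S_I)$ and $\dim\mathcal S_I=|I|+\sum_{j\in I}d_j$. So \eqref{eq:dragon} follows from \eqref{eq:Kbound}.

Conversely, assume \eqref{eq:dragon}. Choose injections $\iota_j:S_j\to\h$ defining the curves $C_j$, and let $\iota:\mathcal S\to\h$ be their sum. The case $I=\{1,\ldots,k\}$ shows that $\iota$ is surjective. Hence $K=\ker\iota$ has dimension $k-1$, and \eqref{eq:dragon} is equivalent to
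\[
\dim(K\cap\mathcal S_I)\leq|I|-1\qquad\text{for all non-empty }I.
\]
Let $M$ be a St\"ackel matrix whose rows form a basis of $K$. We claim that $\delta_j(M)\neq0$ for each $j$.

Let $\pr_i:K\to S_i$ be the projections, and put $F_i=\{f\circ\pr_i:f\in S_i^*\}\subset K^*$. Contracting $\delta_j(M)$ with $\bigotimes_{i\neq j}f_i$, where $f_i\in S_i^*$, gives up to sign the determinant of the $k-1$ functionals $f_i\circ\pr_i$ on $K$. So it suffices to choose independent vectors from the spaces $F_i$, $i\neq j$. Let $J\subset\{1,\ldots,k\}\setminus\{j\}$ have complement $I$, which is non-empty. Then $\sum_{i\in J}F_i$ is the annihilator of $K\cap\mathcal S_I$, and its dimension is at least $(k-1)-(|I|-1)=|J|$. Rado's theorem proves the claim.

By Theorem \ref{thm:minors}, $\gamma=\delta(M)$ is admissible and $K_\gamma=K$. Hence $\Theta_\gamma=\varphi\circ\iota$ for an injective map $\varphi:\h\to V^*$ with image $\h_\gamma$. By \eqref{eq:SVcurve}, the curves of $\varphi$ are $C_1,\ldots,C_k$.

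(ii) An isomorphism of factorization structures maps curves to curves. For the converse we may assume that the structures are $\h_\gamma$ and $\h_{\gamma'}$. After permuting groups, $\Phi$ maps the $j$th curve onto the $j$th curve. In particular the partitions agree, and $\Phi(u\gamma_j)=(T_ju)\gamma_j'$ for an automorphism $T_j$ of $S_j$ preserving the curve $\ell\mapsto(\ell^0)^{\otimes d_j}$.

Such an automorphism is a scalar multiple of $\phi_j^{\otimes d_j}$ for some $\phi_j\in GL(W_j^*)$. Indeed, it induces a projective transformation of $\PP(W_j)$, and a linear map fixing every point of the curve is a scalar. We replace $\h_{\gamma'}$ by its image under $\bigotimes_j(\phi_j^{-1})^{\otimes d_j}$ and rescale the $\gamma_j'$, so that every $T_j$ becomes the identity. Then $\Theta_{\gamma'}=\Phi\circ\Theta_\gamma$, and so $K_{\gamma'}=K_\gamma$. Theorem \ref{thm:minors} gives $\gamma'=c\gamma$. Thus the two subspaces coincide and $\Phi$ is multiplication by $c$, which is an isomorphism of factorization structures.
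\end{proof}

General subspaces $U_j$ of dimensions $d_j+1$ satisfy \eqref{eq:dragon}. For instance, $m$ general lines in $\PP^m$ are the curves of a Segre structure, unique up to isomorphism.

\subsection{Moduli}

Let $Z_d\subset\prod_j\PP(E_j)$ be the set of points $(\langle\gamma_1\rangle,\ldots,\langle\gamma_k\rangle)$ with $\gamma$ admissible. We regard it as a complex variety. Its real points are the defining tensors of the real standard structures. Let $G_d$ be the group generated by $\prod_jPGL(W_j)$ and the permutations of groups of slots of equal size.

\begin{thm}\label{thm:moduli}\leavevmode
\begin{enumerate}
\item[(i)] $Z_d$ is a smooth irreducible projective rational variety of dimension $m(k-1)$. It is covered by open subsets isomorphic to affine space, and the same holds over $\R$.
\item[(ii)] Over either field, isomorphism classes of factorization structures with partition $d$ correspond bijectively to $G_d$-orbits in $Z_d$.
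\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{lem:syz}, admissibility is equivalent to $\operatorname{rank}\Theta_\gamma\leq m+1$. This is a closed condition, so $Z_d$ is projective.

For $p\in\R^m$, let $Z_{d,p}\subset Z_d$ be the open set where all $\gamma_j(p)\neq0$. These sets cover $Z_d$. On $Z_{d,p}$ we normalise $\gamma_j(p)=1$. By Lemma \ref{lem:syz}, evaluation at $p$ is an isomorphism from $K_\gamma$ onto $\{z:\sum z_j=0\}$. So $K_\gamma$ has a unique basis whose matrix is of the form
\begin{equation}\label{eq:normal}
M=\begin{pmatrix}1&&&-1\\&\ddots&&\vdots\\&&1&-1\end{pmatrix}+N,
\end{equation}
where $N$ is a St\"ackel matrix with $N(p)=0$. The $a$th row of $M$ is the unique solution of the linear system $\Theta_\gamma(u)=0$, $u(p)=e_a-e_k$. By Cramer's rule, $N$ is a regular function of $\gamma$.

Conversely, let $N$ be any St\"ackel matrix with $N(p)=0$. All the minors $\delta_j(M)$ of \eqref{eq:normal} take the value $(-1)^{k-1}$ at $p$. By Theorem \ref{thm:minors} they define a point of $Z_{d,p}$, and the two constructions are mutually inverse. The matrices $N$ form a vector space of dimension $(k-1)\sum_jd_j=m(k-1)$. Thus $Z_{d,p}$ is an affine space of this dimension, by an isomorphism defined over $\R$. All these charts contain the point $\gamma=(1,\ldots,1)$, so $Z_d$ is irreducible.

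(ii) Every class is represented in $Z_d$ by Theorem \ref{thm:dec}, and points of one orbit give isomorphic structures. Consider an isomorphism from $\h_\gamma$ to $\h_{\gamma'}$. It preserves equivalence of curves, so it permutes the groups of slots. Within a group, the parametrised curves \eqref{eq:SVcurve} are equal and injective. Hence the linear maps in the slots of one group induce the same projective transformation. Permutations within a group act trivially on $\h_\gamma$, by \eqref{eq:det}. So some element of $G_d$ carries the curves of $\h_\gamma$ to those of $\h_{\gamma'}$, and therefore carries $(\langle\gamma_j\rangle)_j$ to $(\langle\gamma'_j\rangle)_j$.
\end{proof}

Formulas \eqref{eq:det} and \eqref{eq:normal} thus produce every factorization structure up to isomorphism, and the $m(k-1)$ parameters in $N$ are subject to no condition.

\begin{corollary}\label{cor:finite}
Over $\R$ and over $\C$, the number of isomorphism classes with partition $d$ is finite exactly in the following cases:
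\[
k=1;\qquad k=2\text{ and }d_1,d_2\leq3;\qquad d=(1,1,1).
\]
In dimension 3 there are seven complex and eight real isomorphism classes. In each dimension $m\geq4$ there are infinitely many.
\end{corollary}
\begin{proof}
For $k=1$, $Z_d$ is a point. For $k=2$, Example \ref{ex:matrices} gives $Z_d=\PP(S_2)\times\PP(S_1)$. The group $PGL_2$ has finitely many orbits on binary forms of degree $e$, taken up to scale, exactly when $e\leq3$. For $d=(2,1)$ this gives two complex and three real classes.

Let $k\geq3$. If $m(k-1)>3k=\dim G_d$, the orbits have measure zero, so there are infinitely many. This leaves the partitions $(1,1,1)$, $(2,1,1)$ and $(1,1,1,1)$. By Theorems \ref{thm:minors} and \ref{thm:moduli}, an isomorphism class amounts to the space $K=K_\gamma$ with its projections $\pr_j:K\to S_j$, taken up to $GL(K)$, the groups $GL(W_j)$, a scalar on each $S_j$, and permutations of groups of equal size.

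For $d=(1,1,1)$ we have $\dim K=2$, and $\pr_j$ is determined up to $GL(W_j)$ by its kernel. The minors are non-zero exactly when all $\pr_j$ are non-zero and no two have a common non-zero kernel. The non-injective projections therefore mark between zero and three distinct points of the line $\PP(K)$. This gives four classes over either field. The totals in dimension 3 are $1+2+4$ and $1+3+4$.

For the other two partitions consider
\[
\begin{pmatrix}1&1&1\\y_{11}y_{12}&1&\lambda\end{pmatrix},
\qquad
\begin{pmatrix}1&1&1&1\\\lambda_1&\lambda_2&\lambda_3&\lambda_4\\y_1&y_2&y_3&y_4\end{pmatrix},
\]
with $\lambda\neq0,1$ and the $\lambda_j$ distinct. All maximal minors are non-zero. In the first case, $\PP(K)$ contains two points at which $\pr_1$ is a decomposable tensor, and the two kernels of $\pr_2$ and $\pr_3$. These four points have cross-ratio $\lambda$. In the second case, the kernels of the $\pr_j$ are the four collinear points $[-\lambda_j:1:0]$. In both cases the cross-ratio is an invariant up to finitely many choices, and it takes infinitely many values.
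\end{proof}

This corrects a remark in the introduction of \cite{P2}, where the partition $(3,1)$ is given as an example with infinitely many classes. The first such partition with two parts is $(4,1)$.

\subsection{The variety of all factorization structures}

Let $\F=\C$, fix $V_1,\ldots,V_m$, and let $\mathcal F_m\subset Gr(m+1,V^*)$ be the set of all factorization structures. For a set partition $\pi$ of $\{1,\ldots,m\}$, let $\mathcal F_\pi$ consist of those whose equivalence classes of curves are the blocks of $\pi$.

\begin{thm}\label{thm:components}
The set $\mathcal F_m$ is closed. If $\pi$ has $k$ blocks, then $\mathcal F_\pi$ is an irreducible constructible set of dimension $2m+k(m-3)$. For $m\geq3$, the closures of the $\mathcal F_\pi$ are pairwise distinct and are the irreducible components of $\mathcal F_m$. The number of components is therefore the $m$th Bell number.
\end{thm}
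\begin{proof}
Let $Y_{j,e}$ be the set of $\h\in Gr(m+1,V^*)$ for which some non-zero $\Psi\in\h\otimes\C[t]$ of degree at most $e$ vanishes for $y_j=t$. This is the locus where a map of vector bundles fails to be injective, so it is closed. Weak structures are factorization structures, and their curves have degree at most $m$. Hence $\mathcal F_m=\bigcap_jY_{j,m}$ is closed. On $\mathcal F_m$, any such $\Psi$ is a polynomial multiple of $\Psi_j$. So the condition $\deg\psi_j\leq e$ is closed.

Let $d$ be the list of block sizes of $\pi$, and choose one slot in each block. Applying projective transformations in the other $m-k$ slots to standard structures defines a morphism $PGL_2^{\,m-k}\times Z_d\to Gr(m+1,V^*)$. Its image is $\mathcal F_\pi$, by the proof of Theorem \ref{thm:dec}. It is injective, since the transformations are recovered from the maps $\psi_i^{-1}\circ\psi_j$ within each block, and the tensors are then recovered from \eqref{eq:SVcurve}. So $\mathcal F_\pi$ is irreducible and constructible, of dimension $3(m-k)+m(k-1)=2m+k(m-3)$.

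Now let $m\geq3$, and suppose that $\mathcal F_{\pi'}\subset\overline{\mathcal F_\pi}$. The degree of each $\psi_j$ on $\mathcal F_{\pi'}$ is at most its degree on $\mathcal F_\pi$. By decomposability, the number of blocks equals $\sum_{j=1}^m1/\deg\psi_j$. Hence $\pi'$ has at least as many blocks as $\pi$, and $\dim\mathcal F_{\pi'}\geq\dim\mathcal F_\pi$. The two closures therefore coincide. Two dense constructible subsets of an irreducible variety meet, so $\pi'=\pi$.
\end{proof}

\section{Compatible polytopes}\label{s3}

Theorem \ref{thm:curves} turns the search for a factorization structure compatible with a given polytope into an interpolation problem. We use it to find the largest number of facets for which this problem is always solvable.

Let $\Delta$ be a compact convex polytope with non-empty interior in a real $m$-dimensional affine space, and let $\h$ be the space of affine functions on that space. The equations of the $n$ facets of $\Delta$ give distinct points of $\PP(\h)$ which span $\h$. Following \cite[\S3.1]{P1}, we call $\Delta$ \emph{compatible} with a factorization structure on $\h$ if these points lie on its factorization curves.

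\subsection{Existence of a compatible structure}

\begin{thm}\label{thm:polytopes}\leavevmode
\begin{enumerate}
\item[(i)] Every $m$-dimensional polytope with at most $2m$ facets is compatible with a Segre factorization structure.
\item[(ii)] Suppose that $\Delta$ has more than $2m$ facets and that any $m+1$ of their equations are linearly independent. Then every structure compatible with $\Delta$ is Veronese.
\item[(iii)] For each $m\geq3$ there are $m$-dimensional polytopes with $2m+1$ facets which are compatible with no factorization structure.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Adding arbitrary points if necessary, we may assume that we have exactly $2m$ non-zero vectors spanning $\h$. Choose a basis among them, and call the other vectors $r_2,\ldots,r_m$.

We order the basis as $b_0,\ldots,b_m$ in the following way. Choose $b_0$ arbitrarily. For $j=2,\ldots,m$, let $b_{j-1}$ be a basis vector not yet chosen which occurs in the expansion of $r_j$; if there is none, take any basis vector not yet chosen. The last remaining vector is $b_m$. In either case the expansion of $r_j$ involves one of $b_0,\ldots,b_{j-1}$. Putting $r_1=b_0$, we obtain
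\[
r_j\notin\langle b_j,\ldots,b_m\rangle,\qquad j=1,\ldots,m.
\]
Let $U_j=\langle b_j,r_j\rangle$. The $m$ lines $\PP(U_j)$ contain all $2m$ points. If $j$ is the least element of $I$, then $\sum_{i\in I}U_i$ contains the $|I|+1$ independent vectors $r_j$ and $b_i$, $i\in I$. So \eqref{eq:dragon} holds, and Theorem \ref{thm:curves} provides the required Segre structure.

(ii) Suppose that a compatible structure has $k\geq2$ distinct curves. By Theorem \ref{thm:dec}, the $j$th curve spans a subspace of dimension $d_j+1\leq m$. By the independence assumption, this subspace contains at most $d_j+1$ of the facet equations. Hence $n\leq m+k\leq2m$, a contradiction.

(iii) Take any polytope with $2m+1$ facets and perturb their equations slightly and generically. The result is again a polytope with $2m+1$ facets, and (ii) applies to it. A compatible structure would therefore place $2m+1\geq m+4$ general points of $\PP^m$ on a rational normal curve of degree $m$. This is impossible, because exactly one such curve passes through $m+3$ points in general position \cite[Theorem 1.18]{H}.
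\end{proof}

\end{document}
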